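# A complete system of factorization formulas for plane partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu found four product identities among the ten symmetry classes of boxed plane partitions, and proposed such identities as a route to a unified proof of the ten enumerations. We show that for cubes there is exactly one further independent product identity. Unlike the first four, it holds for every weighted region with the symmetries of the regular hexagon. It follows from a factorization theorem for plane bipartite graphs with dihedral symmetry. We also prove three identities between neighboring boxes. With these and an identity of Stanley, the system closes: in a cube of even side, all ten numbers follow from MacMahon's formula, and no determinant or Pfaffian has to be evaluated.

## 1. Introduction

Plane partitions in an $a\times b\times c$ box fall into ten symmetry classes, each counted by a product formula [1, 15, 18, 19]. We use the notation of [5]:

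| | | | |
|---|---|---|---|
| $P$ | all | $TC$ | transpose-complementary |
| $S$ | symmetric | $SSC$ | symmetric, self-complementary |
| $CS$ | cyclically symmetric | $CSTC$ | cyclically symmetric, transpose-complementary |
| $TS$ | totally symmetric | $CSSC$ | cyclically symmetric, self-complementary |
| $SC$ | self-complementary | $TSSC$ | totally symmetric, self-complementary |

A single argument $n$ stands for the cube $(n,n,n)$. Ciucu [5] observed that

$$P(a,a,2b)=S(a,a,2b)\,TC(a,a,2b),\tag{1.1}$$
$$SC(a,a,2b)=SSC(a,a,2b)^2,\tag{1.2}$$
$$CS(2a)=TS(2a)\,CSTC(2a),\tag{1.3}$$
$$CSSC(2a)=TSSC(2a)^2.\tag{1.4}$$

Identities (1.1) and (1.4) have direct proofs [7, 4], and (1.3) follows from Stembridge's work [19]. The extension of (1.2) proved in [5] was treated anew by Byun [2].

This raises two questions. Are there other identities of this kind? Can identities take the place of the separate enumerations? We answer both for even cubes, the boxes in which all ten classes are nonempty.

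There is exactly one more product identity:

$$P(2a)\,CSTC(2a)^2=CS(2a)\,TC(2a)^2.\tag{1.5}$$

It can be checked from the known formulas. The point is that it holds for arbitrary symmetric holes and weights. In that generality, six of the ten classes are tied together by four values of one polynomial with non-negative coefficients.

The five identities leave five of the ten numbers undetermined, so one has to compare different boxes. The most useful comparison is

$$CSSC(2a+2)\,SC(2a+2,2a,2a)=CSSC(2a)\,SC(2a,2a+2,2a+2),\tag{1.6}$$

which also holds with arbitrary symmetric holes. Together with (1.4), it derives the theorems of Kuperberg [15] and Andrews [1] from Stanley's count of self-complementary plane partitions in a few lines.

The methods have precedents. Folding matchings across a mirror comes from Ciucu's factorization theorem [3], and folding along a rotation from Jockusch [12]. Splitting a Kasteleyn matrix by a symmetry group is Kuperberg's method [16]; see also [8], and [14] for the covering formula on the torus. For boundary monomers see [11]. For the plain hexagon, our polynomial is a form of the Pascal determinant $\det(\omega I+B)$, evaluated at sixth roots of unity in [6].

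The ten enumerations are of course known. What is new is the general identities and their classification. Our derivation of the ten numbers takes (1.1)–(1.4) as input, and it does not reach $TS(n)$ for odd $n$. It therefore falls short of a single self-contained proof of all ten formulas.

## 2. Statement of main results

For a graph $G$ with weighted edges, $\operatorname M(G)$ is the sum of the weights of its perfect matchings. Multiple edges are allowed.

A *wedge graph* $W$ is a finite weighted bipartite graph drawn in a closed angular sector with the apex removed. Its edges meet the two bounding rays only at their endpoints. Vertices on the rays are *boundary vertices*. For $k\ge1$, rescale the angle to $\pi/k$, and let $W_k$ be the union of the $2k$ mirror images of $W$.

Every plane bipartite graph with a color-preserving dihedral symmetry, centered inside a face, arises in this way. One only has to replace each edge lying along a mirror by two mirror-image edges of half the weight.

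A *double matching* of $W$ is a multiset $D$ of edges that covers each boundary vertex once and every other vertex twice. It consists of doubled edges, cycles, and paths between boundary vertices. Let $x(D)$ be the number of paths that join the two different rays. Let $c(D)$ be the number of cycles plus the number of the remaining paths. Set

$$F_W(y)=\sum_D \operatorname{wt}(D)\,2^{c(D)}\,y^{x(D)}.$$

**Theorem 2.1.** *For every wedge graph $W$ with positive weights and every $k\geq 1$,*

$$\operatorname M(W_k)=\prod_{j=1}^{k}F_W\!\left(2\sin\frac{(2j-1)\pi}{2k}\right).\tag{2.1}$$

Now identify plane partitions with lozenge tilings [9], and tilings with perfect matchings of the dual graph. Fix a lattice point $O$, and let $H_n$ be the regular hexagon of side $n$ centered at $O$. Its six mirrors are three lattice lines, the *diagonals*, and three lines perpendicular to these, the *bisectors*. The classes $S$, $TC$, $CS$ and $SC$ consist of the tilings invariant under reflection in a diagonal, reflection in a bisector, rotation by $120^\circ$, and rotation by $180^\circ$, respectively.

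A *fully symmetric region* is a finite union $R$ of unit triangles, with positive weights on its lozenges, such that the region and the weights are invariant under all twelve symmetries. For the class belonging to a subgroup $\Gamma$, its count on $R$ is the sum of $\operatorname{wt}(T)^{1/|\Gamma|}$ over the $\Gamma$-invariant tilings $T$. With unit weights, this is the number of such tilings. Let $F_R$ be the polynomial of the wedge graph lying between two adjacent bisectors.

**Theorem 2.2.** *For every fully symmetric region $R$, with $F=F_R$,*

$$CS=F(2),\qquad P=CS\cdot F(1)^2,\qquad TC=CSTC\cdot F(1),\tag{2.2}$$

$$CSSC^2=F(0),\qquad SC=CSSC\cdot F(\sqrt3).\tag{2.3}$$

*In particular, $P\cdot CSTC^2=CS\cdot TC^2$.*

For example, $F=y^2+1$ for $H_2$, and $F=y^4+25y^2+16$ for $H_4$.

By a *product identity* we mean an equation stating that a monomial in the ten counts, with integer exponents, equals $1$.

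**Theorem 2.3.** (a) *Every product identity valid for all hexagons $H_{2a}$ is a product of integer powers of* (1.1)–(1.5).

(b) *A product identity holds for all fully symmetric regions with ten nonzero counts if and only if it is a power of* (1.5).

The next three identities relate neighboring boxes. A box with a side of length $0$ contains one plane partition.

**Theorem 2.4.** (a) *Identity* (1.6) *holds for all $a\ge0$. It remains true when the four hexagons are centered at $O$ and the same set $\Omega$ of unit triangles is removed from each of them. Here $\Omega$ is any subset of $H_{2a}$ invariant under rotation by $60^\circ$.*

(b) *For $n\ge1$,*

$$\frac{CS(n-1)}{CS(n)}=\frac{2P(n,n,n-1)-P(n+1,n-1,n-1)}{P(n,n,n)}.\tag{2.4}$$

(c) *For $a,b\ge1$,*

$$\frac{TC(a,a,2b-2)}{TC(a,a,2b)}=\frac{P(a,a,2b-1)+P(a+1,a-1,2b-1)}{P(a,a,2b)}.\tag{2.5}$$

Stanley [18] deduced from a Schur function identity that

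$$SC(2a,2b,2c)=P(a,b,c)^2.\tag{2.6}$$

**Corollary 2.5.** *Identities* (1.1)–(1.6) *and* (2.4)–(2.6) *express all ten counts for every even cube in terms of the numbers $P(a,b,c)$. With MacMahon's formula, they give a product formula for each of the ten.*

## 3. Proof of Theorem 2.1

We use Kasteleyn's theorem [13] in the following form. The edges of a connected plane bipartite graph can be given signs so that the product of the signs around each bounded face of length $2\ell$ is $(-1)^{\ell+1}$. For such signs, all perfect matchings contribute with the same sign to the determinant of the signed black-to-white adjacency matrix.

Let $X$ be a weighted bipartite graph drawn in the plane minus the origin. Choose a cut from the origin to infinity that avoids the vertices. Direct the edges from black to white, and let $\nu(\mu)$ be the signed number of crossings of a perfect matching $\mu$ with the cut. Put

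$$Z_X(t)=\sum_\mu \operatorname{wt}(\mu)\,t^{\nu(\mu)}.$$

The difference $\nu(\mu)-\nu(\mu')$ is the total winding number of the cycles that make up $\mu-\mu'$. Hence $|Z_X(t)|$ does not depend on the cut when $|t|=1$.

**Lemma 3.1.** *Let $X^{(k)}$ be the $k$-fold cyclic cover of $X$ around the origin. For $|\tau|=1$,*

$$|Z_{X^{(k)}}(\tau)|=\prod_{t^k=(-1)^{k+1}\tau}|Z_X(t)|.\tag{3.1}$$

*Proof.* Both sides vanish if $X$ has an isolated vertex or color classes of different sizes. Otherwise, add edges of weight zero to make $X$ connected, keeping it plane and bipartite. If the origin lies in the outer face, then $\nu$ is constant and the cover consists of $k$ copies of $X$, so (3.1) is clear. Assume that the origin lies in a bounded face, of length $2\ell$.

Choose Kasteleyn signs on $X$. Let $K(t)$ be the signed adjacency matrix in which each edge $e$ carries the extra factor $t^{\nu(e)}$. Then $\det K(t)=\pm Z_X(t)$.

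Lift the signs to $X^{(k)}$, and define $\widetilde K(\tau)$ in the same way, using one lift of the cut. Kasteleyn's condition holds at every bounded face of the cover, except possibly the central one. There the product of the signs is $(-1)^{k(\ell+1)}$, whereas $(-1)^{k\ell+1}$ is required. Multiplying the edges on the cut by $(-1)^{k+1}$ corrects this. Thus

$$\det\widetilde K(\tau)=\pm Z_{X^{(k)}}\big((-1)^{k+1}\tau\big).$$

The matrix $\widetilde K(\tau)$ acts on the functions on the infinite cyclic cover that are multiplied by $\tau$ after $k$ turns. Decomposing these functions under a single turn shows that $\widetilde K(\tau)$ is equivalent to $\bigoplus_{t^k=\tau}K(t)$. This proves (3.1). $\square$

**Lemma 3.2.** *There is $\nu_0\in\frac12\mathbb Z$ such that*

$$Z_{W_1}(t)=t^{\nu_0}F_W(t^{1/2}+t^{-1/2}).$$

*Proof.* The graph $W_1$ consists of two copies of $W$, glued along the boundary vertices. Folding a perfect matching of $W_1$ gives a double matching $D$ of $W$.

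Conversely, in a lift of $D$, two edges that meet at a non-boundary vertex must lie in different copies. So a doubled edge has one lift. A path has two lifts, and so does a cycle, since its length is even. The lifts of different components are chosen independently.

The two lifts of a cycle differ by two closed curves, each lying in a half-plane. The two lifts of a path differ by the simple closed curve formed by the path and its mirror image. This curve surrounds the origin exactly when the path joins the two different rays. So changing the lift of such a path changes $\nu$ by $\pm1$, and changing the lift of any other component leaves $\nu$ unchanged.

The reflection $\sigma$ of $W_1$ preserves colors and reverses winding numbers. Hence $\nu(\mu)+\nu(\sigma\mu)$ is a constant, which we call $2\nu_0$. Since $\sigma$ changes the lifts of all paths and cycles at once, the values of $\nu$ on the lifts of any $D$ are symmetric about $\nu_0$. The lifts of $D$ therefore contribute

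$$t^{\nu_0}\operatorname{wt}(D)\,2^{c(D)}(t^{1/2}+t^{-1/2})^{x(D)}.$$

Summing over $D$ gives the claim. $\square$

It follows that

$$|Z_{W_1}(e^{i\theta})|=F_W\big(2\cos(\theta/2)\big)\qquad(|\theta|\le\pi).\tag{3.2}$$

The graph $W_k$ is the $k$-fold cover of $W_1$. The solutions of $t^k=(-1)^{k+1}$ have arguments $\theta_j=\pi-(2j-1)\pi/k$, for $1\le j\le k$. So (3.1) with $\tau=1$ gives (2.1). $\square$

## 4. Proof of Theorem 2.2

Reflections in the bisectors preserve the two colors of the unit triangles. Apart from the doubling of the edges along the bisectors, which does not affect $Z$, the dual graph of $R$ is $W_3$, and its quotient by the $120^\circ$ rotation is $W_1$. So Theorem 2.1 gives $CS=F(2)$ and $P=F(2)F(1)^2$.

### The self-complementary classes

**Lemma 4.1.** *Let $X$ be a weighted bipartite graph in the punctured plane, invariant under a half-turn $\rho$ that exchanges the colors. Then $|Z_X(-1)|=\operatorname M(X/\rho)^2$.*

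*Proof.* A perfect matching of $X$ projects to a multiset $D$ of edges of $X/\rho$ that covers every vertex twice. So $D$ consists of doubled edges and cycles, where a loop counts as a cycle of length one.

A cycle that surrounds the origin lifts to a path joining antipodal vertices, so it is odd. Any other cycle lifts to a cycle of $X$, so it is even. Each cycle of $D$ has two lifts as part of a matching. Their values of $\nu$ differ by $\pm1$ for an odd cycle and agree for an even one. Hence every $D$ with an odd cycle contributes $0$ at $t=-1$.

The half-turn preserves winding numbers and exchanges colors, so $\nu(\mu)+\nu(\rho\mu)$ is constant. If $D$ has only even cycles and $\mu$ is a lift of $D$, then $\rho\mu$ is a lift of $D$ too, so $\nu(\mu)=\nu(\rho\mu)$. Thus all the remaining terms have the same sign.

Each such $D$ is counted with the factor $2^{\#\text{cycles}}$. This is also the number of ways to write $D$ as the superposition of an ordered pair of perfect matchings of $X/\rho$. $\square$

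The rotations of $R$ by $60^\circ$ and by $180^\circ$ exchange the colors. Applying Lemma 4.1 to the quotient of $R$ by the $120^\circ$ rotation, and using (3.2), gives $CSSC^2=F(0)$. Applying it to $R$ itself, and using (3.1), gives

$$SC^2=\prod_{t^3=-1}|Z_{W_1}(t)|=F(0)\,F(\sqrt3)^2.$$

This proves (2.3).

### The transpose-complementary classes

The unit triangles crossed by a bisector are paired into lozenges whose long diagonals lie on it. We call these lozenges *axial*. In a tiling symmetric about the bisector, each such triangle must be covered by its axial lozenge.

So if $R$ contains exactly one half of some axial lozenge, then $TC=CSTC=0$ and there is nothing to prove. Assume that this does not happen. We may also assume that $F\ne0$, since otherwise $P=0$.

Let $\Delta$ be the group of order six generated by the reflections in the bisectors. We first construct $\Delta$-invariant signs $s$ on the lozenges such that

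$$\prod_{e\in C}s(e)=(-1)^{|C|/2+1}\tag{4.1}$$

for every cycle $C$ in the superposition of two tilings of $R$.

A cycle of the hexagonal lattice that encloses $h$ faces and $i$ vertices has length $4h+2-2i$. So the right side of (4.1) is $(-1)^i$. The cycle $C$ encloses an even number of triangles of $R$. Hence $(-1)^i$ records the parity of the number of enclosed triangles that are missing from $R$.

Take a large hexagon $H_{2m}\supset R$. The missing triangles of $H_{2m}$ on the bisectors come in adjacent pairs, and do not affect this parity. The group $\Delta$ acts freely on the other missing triangles. Join a corner of each of these to the boundary of $H_{2m}$ by a lattice path, choosing the paths equivariantly.

Let $s(e)=(-1)^r$, where $r$ is the number of times the chosen paths run along the short diagonal of the lozenge $e$. A cycle of the dual graph of $R$ crosses one of the paths an odd number of times exactly when it encloses the corresponding triangle. This gives (4.1).

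Let $K$ be the resulting signed, weighted adjacency matrix. It is a $\Delta$-equivariant map between the permutation modules on the black and on the white triangles. These modules are isomorphic: they have the same dimension, each bisector crosses equally many triangles of each color, and the rotations fix no triangle.

Let $d_0,d_1,d_2$ be the absolute values of the determinants of $K$ on the multiplicity spaces of the trivial, the sign and the two-dimensional representation, in orthonormal bases. By (4.1),

$$P=d_0d_1d_2^2.$$

On the rotation-invariant functions, $K$ is the signed adjacency matrix of the quotient by the $120^\circ$ rotation. A cycle of length $2\ell$ in the superposition of two matchings of the quotient lifts either to three cycles of length $2\ell$ or to one cycle of length $6\ell$. In both cases, (4.1) shows that its sign is $(-1)^{\ell+1}$. Therefore $CS=d_0d_1$. Since $CS=F(2)>0$, we get $d_2=F(1)$.

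Let $R'$ be the part of $R$ on one side of a bisector, and let $R''$ be the part between two adjacent bisectors. In both cases we omit the triangles crossed by the bounding bisectors.

On the functions that are odd under the reflection in one bisector, $K$ acts as its submatrix indexed by $R'$. On the functions that transform by the sign character, it acts as its submatrix indexed by $R''$. Tilings of $R'$ and of $R''$ extend by reflection to tilings of $R$, so (4.1) applies to them. Hence

$$\operatorname M(R')=d_1d_2,\qquad \operatorname M(R'')=d_1.$$

If $w$ is the product of the weights of the axial lozenges of $R$ on one bisector, then $TC=w^{1/2}\operatorname M(R')$ and $CSTC=w^{1/2}\operatorname M(R'')$. So $TC=CSTC\cdot F(1)$. $\square$

**Remark 4.2.** With unit weights, $F$ has integer coefficients, because an edge of weight $1/2$ is a path by itself and so comes with a factor $2$. By Lemma 3.2, all exponents in $F$ have the same parity. Consequently, for every unweighted fully symmetric region, $CSTC$ divides $TC$ and $CSSC$ divides $SC$.

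## 5. Proof of Theorem 2.3

(a) Identities (1.1)–(1.5) express $CS$, $P$, $S$, $SC$ and $CSSC$ as monomials in the other five counts. So it suffices to show that those five satisfy no nontrivial product identity. Their first values are as follows.

| $2a$ | $TS$ | $CSTC$ | $TC$ | $TSSC$ | $SSC$ |
|---|---|---|---|---|---|
| 2 | 5 | 1 | 2 | 1 | 2 |
| 4 | 66 | 2 | 84 | 2 | 20 |
| 6 | 2431 | 11 | 81796 | 7 | 980 |

Suppose that $TS^\alpha\, CSTC^\beta\, TC^\gamma\, TSSC^\delta\, SSC^\varepsilon=1$. The first row gives $\alpha=0$ and $\gamma+\varepsilon=0$. The prime $5$ in the second row gives $\varepsilon=0$, and hence $\gamma=0$. The third row then gives $\beta=\delta=0$.

(b) Identity (1.5) holds for all fully symmetric regions, by Theorem 2.2. Let $L_1,\dots,L_4$ be the quotients of the left sides of (1.1)–(1.4) by their right sides. By part (a), it remains to show that if $L_1^{\alpha_1}\cdots L_4^{\alpha_4}=1$ for all regions, then every $\alpha_i$ is zero.

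Take $H_2$, and give weight $v^2$ to the six lozenges that fill its corners. Its twenty tilings can be sorted by the axial lozenges they contain:

| axial lozenges | tilings | corner lozenges in each |
|---|---|---|
| none | 4 | 3 |
| two adjacent | 6 | 4 |
| two opposite | 3 | 4 |
| four consecutive | 6 | 5 |
| all six | 1 | 6 |

The four tilings in the first row are totally symmetric, and they belong to no class involving complementation. Every other tiling is determined by its set of axial lozenges, and has the same symmetries as that set. Hence

$$P=v^6(v^2+1)^2(v^2+4),\qquad S=v^3(v^3+2v^2+3v+4),\qquad TC=v^4(v^2+1),$$

$$SC=v^4(v^2+3),\qquad SSC=v^2(v+1),\qquad CS=v^2(v^2+4),\qquad TS=v(v+4),$$

$$CSTC=CSSC=v^2,\qquad TSSC=v.$$

Therefore

$$L_1=\frac{(v^2+1)(v^2+4)}{v(v^3+2v^2+3v+4)},\qquad L_2=\frac{v^2+3}{(v+1)^2},\qquad L_3=\frac{v^2+4}{v(v+4)},\qquad L_4=1.$$

The orders of vanishing at $v=i$, $v=i\sqrt3$ and $v=-4$ give $\alpha_1=\alpha_2=\alpha_3=0$.

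Finally, let $R$ consist of six hexagons of side one, centered on the diagonals at a large common distance from $O$. Then $CSSC=TSSC=2$. So all ten counts are nonzero and $L_4=1/2$. Hence $\alpha_4=0$. $\square$

## 6. Proofs of Theorem 2.4 and Corollary 2.5

A *boundary triangle* of a hexagon is a unit triangle with an edge on its boundary. Two of them meet at each corner.

Deleting one of the two triangles at a corner forces a strip of lozenges along the other side through that corner. The effect is to move that side inward by one lattice line. The side becomes one unit longer, and its two neighbors become one unit shorter.

### Part (a)

**Lemma 6.1.** *Let $G$ be a connected plane graph with non-negative weights and an odd number of vertices. Suppose that $G$ is invariant under a rotation of odd order about a point inside a bounded face, and let $\bar G$ be the quotient. Then for any two vertices $u,v$ on the outer face,*

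$$\operatorname M(G-u)\operatorname M(\bar G-\bar v)=\operatorname M(G-v)\operatorname M(\bar G-\bar u).\tag{6.1}$$

*Proof.* Orient $\bar G$ so that every bounded face has an odd number of clockwise edges [13]. Because the rotation has odd order, the lifted orientation of $G$ has the same property.

Let $A$ and $\bar A$ be the skew-symmetric adjacency matrices; a loop contributes $0$. On rotation-invariant vectors, $A$ acts as $\bar A$.

Both matrices have odd size. Their principal sub-Pfaffians of size one less, taken with alternating signs, form vectors $p\in\ker A$ and $\bar p\in\ker\bar A$. No cycle encloses a vertex $v$ of the outer face. So Kasteleyn's theorem gives $|p_v|=\operatorname M(G-v)$ and $|\bar p_{\bar v}|=\operatorname M(\bar G-\bar v)$.

If $p=0$, then (6.1) is trivial. Otherwise $\ker A$ is one-dimensional. It contains the lift of $\bar p$, which is therefore a multiple of $p$. $\square$

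Put $n=2a$. Let $G$ and $\bar G$ be the quotients of the dual graph of $H_{n+1}\setminus\Omega$ by the rotations through $180^\circ$ and $60^\circ$, respectively. Then $\bar G$ is the quotient of $G$ by a rotation of order three. If necessary, we make the graphs connected by adding edges of weight zero inside bounded faces, equivariantly.

The graph $\bar G$ has $(n+1)^2-|\Omega|/6$ vertices. If this number is even, then both $CSSC$ counts in (1.6) vanish by parity. So assume that it is odd.

Let $v$ run over the $n+1$ boundary triangles along one side of $H_{n+1}$, and let $u$ be the first of them. In what follows, all counts refer to regions with $\Omega$ removed. The forced strips give

$$\operatorname M(G-u)=SC(n+2,n,n),\qquad \operatorname M(\bar G-\bar u)=CSSC(n).$$

Next, move the chosen side and the opposite side outward by one lattice line. Each new strip is a path of $2n+1$ triangles. In any tiling, exactly one of them is matched into $H_{n+1}$, and this determines the rest of the strip. Hence

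$$\sum_v\operatorname M(G-v)=SC(n,n+2,n+2).$$

Similarly, in the quotient by the $60^\circ$ rotation, $H_{n+2}\setminus H_{n+1}$ is a cycle of length $2n+3$. Its vertices in positions $2,4,\dots,2n+2$ are the ones adjacent to $H_{n+1}$. At least one of them must be matched inward, since the cycle is odd. At most one can be, since two would enclose a path with an odd number of vertices. Hence

$$\sum_v\operatorname M(\bar G-\bar v)=CSSC(n+2).$$

Summing (6.1) over $v$ gives (1.6). $\square$

### Parts (b) and (c)

Let $X$ be the dual graph of a hexagon, or the quotient of the dual graph of $H_n$ by the $120^\circ$ rotation. All its bounded faces have length $2$ modulo $4$. So the unsigned adjacency matrix $K$ is a Kasteleyn matrix.

Let $u,u'$ be vertices of opposite colors, joined along the outer face by a path with $d$ edges. Then

$$K^{-1}(u',u)=(-1)^{(d-1)/2}\,\frac{\operatorname M(X-u-u')}{\operatorname M(X)}.\tag{6.2}$$

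To see this, add an edge $uu'$ that closes the path into a new face. Kasteleyn's condition gives this edge the sign $(-1)^{(d-1)/2}$. Now compare the terms of the determinant that are linear in its weight.

For (b), let $u_0,\dots,u_5$ be the first boundary triangles on the six sides of $H_n$, in cyclic order. Their colors alternate. Consecutive ones are joined along the outer face by $2n-1$ edges.

Deleting $u_0$ together with $u_1$ or with $u_5$ moves two adjacent sides inward, and leaves $P(n,n,n-1)$ tilings. Deleting $u_0$ and $u_3$ moves two opposite sides inward, and leaves $P(n+1,n-1,n-1)$ tilings. By (6.2),

$$\sum_{j=1,3,5}K^{-1}(u_j,u_0)=(-1)^{n-1}\,\frac{2P(n,n,n-1)-P(n+1,n-1,n-1)}{P(n,n,n)}.$$

The left side is the entry $(\bar u_1,\bar u_0)$ of the inverse matrix for the quotient by the $120^\circ$ rotation. Deleting all six triangles reduces $H_n$ to $H_{n-1}$. So (6.2), applied to the quotient, shows that this entry equals $(-1)^{n-1}CS(n-1)/CS(n)$. This proves (2.4).

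For (c), draw the hexagon with its sides of length $2b$ vertical, and let $\sigma$ be the reflection in the horizontal axis. Let $u$ and $u'$ be the top boundary triangles on the left and on the right side.

As in Section 4, $K$ acts on $\sigma$-odd functions as its submatrix $K'$ indexed by the triangles above the axis, and $|\det K'|=TC(a,a,2b)$. Deleting $u$ and $u'$ from $K'$ and removing the forced lozenges leaves the corresponding matrix for the box $(a,a,2b-2)$. By Cramer's rule,

$$\frac{TC(a,a,2b-2)}{TC(a,a,2b)}=|K'^{-1}(u',u)|=|K^{-1}(u',u)-K^{-1}(\sigma u',u)|.$$

In the whole hexagon, deleting $u$ and $u'$ leaves $P(a,a,2b-1)$ tilings. Deleting $u$ and $\sigma u'$ leaves $P(a+1,a-1,2b-1)$ tilings. The boundary path from $u'$ to $\sigma u'$ has $2(2b-1)$ edges, so by (6.2) the two entries have opposite signs. This proves (2.5). $\square$

### Proof of Corollary 2.5

The nine remaining counts are obtained in the following order.

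1. $TC$ comes from (2.5), and then $S$ from (1.1).
2. $CS$ comes from (2.4). Then $CSTC$ comes from (1.5), and $TS$ from (1.3).
3. $SC$ comes from (2.6), and then $SSC$ from (1.2).
4. $CSSC$ comes from (1.6), and then $TSSC$ from (1.4).

MacMahon's formula [17] reads

$$P(a,b,c)=\frac{h(a)h(b)h(c)h(a+b+c)}{h(a+b)h(a+c)h(b+c)},\qquad h(m)=\prod_{i=0}^{m-1} i!.$$

It gives

$$\frac{P(n+1,n-1,n-1)}{P(n,n,n-1)}=\frac{n}{2n-1},\qquad \frac{P(a+1,a-1,c)}{P(a,a,c)}=\frac{a}{a+c}.$$

So the two-term numerators in (2.4) and (2.5) collapse to products. Explicitly,

$$\frac{CS(n)}{CS(n-1)}=\frac{(n-1)!\,(3n-1)!}{(3n-2)\,(2n-1)!\,(2n-2)!},\tag{6.3}$$

$$\frac{TC(a,a,2b)}{TC(a,a,2b-2)}=\frac{a+2b-1}{2a+2b-1}\cdot\frac{P(a,a,2b)}{P(a,a,2b-1)}.$$

All the other steps are multiplicative. For instance, the last one gives

$$\frac{TSSC(2a+2)}{TSSC(2a)}=\frac{P(a,a+1,a+1)}{P(a+1,a,a)}=\frac{a!\,(3a+1)!}{(2a)!\,(2a+1)!},\tag{6.4}$$

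which is Andrews's formula. $\square$

## 7. Concluding remarks and open problems

By (2.2), $F_{H_n}(1)^2=P(n)/CS(n)$. Comparing (6.3) and (6.4) with MacMahon's formula shows that $F_{H_n}(1)=TSSC(2n)$, which is the number of $n\times n$ alternating sign matrices [20]. These numbers therefore count double matchings of one sixth of the hexagon, with weight $2^{c(D)}$. For even $n$ we also obtain

$$TC(n)=CSTC(n)\,TSSC(2n),\qquad S(n)=TS(n)\,TSSC(2n).$$

Bijective proofs of these two identities would be of interest.

Theorem 2.3 separates (1.5) from (1.1)–(1.4). The former reflects the linear relation among the permutation characters of the symmetric group $\mathfrak S_3$, as in the Artin formalism for zeta functions [10]. The latter are the ones that involve reflection in a diagonal, and they depend on the region and its weights.

The case missing from Corollary 2.5 is $TS(n)$ for odd $n$. The known formulas give

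$$TS(n)\,S(n-1,n-1,n+1)=TS(n-1)\,S(n,n,n)$$

for all $n\geq1$. A direct proof of this analogue of (1.6) would close that gap. We have also not classified polynomial identities among the ten counts that are not product identities.

## References

1. G. E. Andrews, Plane partitions V: the TSSCPP conjecture, *J. Combin. Theory Ser. A* **66** (1994), 28–39.
2. S. H. Byun, A reflection principle for nonintersecting paths and lozenge tilings with free boundaries, arXiv:2508.12135.
3. M. Ciucu, Enumeration of perfect matchings in graphs with reflective symmetry, *J. Combin. Theory Ser. A* **77** (1997), 67–97.
4. M. Ciucu, The equivalence between enumerating cyclically symmetric, self-complementary and totally symmetric, self-complementary plane partitions, *J. Combin. Theory Ser. A* **86** (1999), 382–389.
5. M. Ciucu, Four factorization formulas for plane partitions, arXiv:1503.07915.
6. M. Ciucu, T. Eisenkölbl, C. Krattenthaler and D. Zare, Enumeration of lozenge tilings of hexagons with a central triangular hole, *J. Combin. Theory Ser. A* **95** (2001), 251–334.
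7. M. Ciucu and C. Krattenthaler, A factorization theorem for lozenge tilings of a hexagon with triangular holes, arXiv:1403.3323.
8. D. Cimasoni and A. Kassel, Graph coverings and twisted operators, *Algebr. Comb.* **6** (2023), 75–94.
9. G. David and C. Tomei, The problem of the calissons, *Amer. Math. Monthly* **96** (1989), 429–431.
10. T. Dokchitser and V. Dokchitser, Regulator constants and the parity conjecture, *Invent. Math.* **178** (2009), 23–71.
11. A. Giuliani, I. Jauslin and E. H. Lieb, A Pfaffian formula for monomer-dimer partition functions, *J. Stat. Phys.* **163** (2016), 211–238.
12. W. Jockusch, Perfect matchings and perfect squares, *J. Combin. Theory Ser. A* **67** (1994), 100–115.
13. P. W. Kasteleyn, Graph theory and crystal physics, in *Graph Theory and Theoretical Physics*, Academic Press, 1967, 43–110.
14. R. Kenyon, A. Okounkov and S. Sheffield, Dimers and amoebae, *Ann. of Math.* **163** (2006), 1019–1056.
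15. G. Kuperberg, Symmetries of plane partitions and the permanent-determinant method, *J. Combin. Theory Ser. A* **68** (1994), 115–151.
16. G. Kuperberg, An exploration of the permanent-determinant method, *Electron. J. Combin.* **5** (1998), R46.
17. P. A. MacMahon, *Combinatory Analysis*, Vol. 2, Cambridge University Press, 1916.
18. R. P. Stanley, Symmetries of plane partitions, *J. Combin. Theory Ser. A* **43** (1986), 103–113.
19. J. R. Stembridge, The enumeration of totally symmetric plane partitions, *Adv. Math.* **111** (1995), 227–243.
20. D. Zeilberger, Proof of the alternating sign matrix conjecture, *Electron. J. Combin.* **3**(2) (1996), R13.
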